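\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\sC}{\mathscr C}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\LG}{\mathrm{LGQ}}
\newcommand{\bLG}{\overline{\mathrm{LGQ}}{}}
\newcommand{\Vss}{V^{\mathrm{ss}}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}

\title[$\Omega$-stability below the slope bound]{Stability in the gauged linear sigma model below the slope bound and without projectivity}
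\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chang, Guo, Li, Li and Zhou proved that $\Omega$-stable LG-quasimaps have proper moduli if the target is projective and the stability parameter $A$ exceeds every slope.

We remove both hypotheses by imposing the same inequalities on reduced curves with arbitrary singularities. For every target with non-negative $R$-charge and all but finitely many $A$, this gives a Deligne--Mumford stack that is proper over the affine quotient and contains the $\Omega$-stable LG-quasimaps as an open substack. We determine exactly when nodal curves suffice. We also deduce that $\Omega$-stable LG-quasimaps have separated moduli, with a modular compactification, for every target and every $A$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The mathematical gauged linear sigma model of Fan--Jarvis--Ruan \cite{FJR} studies LG-quasimaps. These are quasimaps from a curve to a GIT quotient $X$, twisted by the log dualizing sheaf through a $\CC^*$-action called the $R$-charge. Chang--Guo--Li--Li--Zhou \cite{CGLLZ} introduced $\Omega$-stability for them, unifying \cite{FJR} with the Mixed-Spin-P (MSP) fields of \cite{CLLL}. It depends on a finite set $S$ of semi-invariants, each with a slope, and on a rational number $A$. Their main theorem says that the moduli stack is separated if $A$ exceeds all slopes in $S$, and proper if in addition $X$ is projective and $S$ cuts out the unstable locus.

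Without these hypotheses properness fails. For trivial $R$-charge the moduli is still proper over the affine quotient \cite{CKM,CCK}. In general the fields are pluricanonical forms and can be scaled to infinity: for $X=\mathbb A^1$ with $R$-charge one, the moduli is the Hodge bundle. One remedy is to pass to torus fixed loci \cite{CZ}. Another, carried out for hybrid targets in \cite{CJR}, is to compactify the target and use logarithmic maps from nodal curves.

We show that the inequalities defining $\Omega$-stability give proper moduli without either hypothesis, once the objects are generalized in two ways. The curve may have arbitrary reduced singularities, and the isomorphism with the log dualizing sheaf becomes a homomorphism $\kappa$ out of the dualizing sheaf. The base point inequality, read on the normalization, then decides where the curve must be nodal. Under the hypotheses of \cite{CGLLZ} it forces nodal curves everywhere, and we recover their theorem. We also prove a converse, which identifies the cases in which nodal curves suffice.

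Several ideas come from earlier work. We reduce to projective space as in \cite{CGLLZ}, and we use their theorem for projective space and their boundedness theorem \cite{Bdd} as inputs. Contracting the components on which a polarization is trivial, and accepting the reduced singularities that result, is the idea behind the branchvarieties of Alexeev--Knutson \cite{AK}. The homomorphism $\kappa$ plays the role of the extra coordinate of an algebraic cut \cite{EG}. On the cut, $A$ equals the maximal slope, which is the first value that \cite{CGLLZ} excludes. Contractions on which a differential generates the dualizing sheaf appear in \cite{BB,CC,CY}, and our simplest example is of this kind. The extension of stack structures and bundles across points adapts arguments of \cite{AV,CKM}.

Precise statements are in Section~\ref{sec:outline}. Sections~\ref{sec:stab} and~\ref{sec:ex} study the stability condition and give examples. Sections~\ref{sec:proj} and~\ref{sec:gen} contain the proofs.

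\section{An outline of the theory}\label{sec:outline}

We work over $\CC$ and first recall the setting of \cite{CGLLZ}. A \emph{package} $(V,G\le\Gamma,\varpi,\vartheta)$ consists of a reductive group $\Gamma$ acting on an affine scheme $V$ of finite type, a surjective character $\varpi:\Gamma\to\CC^*$ with kernel $G$, and a character $\vartheta$ of $\Gamma$. For $\theta=\vartheta|_G$ one requires $V^{\mathrm s}(\theta)=\Vss(\theta)\neq\emptyset$. The target is $X=[\Vss(\theta)/G]$. Write $L_\alpha$ for the line bundle of a character $\alpha$, and put
\[
R_{m,c}=H^0(V,L_{m\vartheta+c\varpi})^\Gamma,\qquad R=\bigoplus_{m\ge0,\,c}R_{m,c},\qquad R_0=\bigoplus_cR_{0,c}.
\]
Then $V\git_\theta G=\Proj R$. A nonzero $f\in R_{m,c}$ with $m>0$ is called a \emph{semi-invariant} of weight $m$ and slope $c/m$. A finite set $S$ of semi-invariants is \emph{full} if it has no common zero on $\Vss(\theta)$. All our moduli stacks map to
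\[
Y=\Spec R_{0,0}=\Spec\CC[V]^\Gamma,
\]
because functions on a proper connected reduced curve are constant.

An LG-quasimap consists of a $k$-pointed genus $g$ balanced twisted nodal curve $(\sC,\Sigma)$, a representable $u:\sC\to[V/\Gamma]$ with finitely many base points, all non-special, and an isomorphism $\omega^{\log}_\sC\cong u^*L_\varpi$. Its degree is $d=\deg u^*L_\vartheta$. Let $\Omega=(S,A,\vartheta)$, with $S$ a finite set of semi-invariants and $A\in\mathbb Q$. An LG-quasimap is \emph{$\Omega$-stable} if:
\begin{itemize}
\item[$\Omega$-1.] at each special point, $u^*f\ne0$ for some $f\in S$ of slope at most $A$;
\item[$\Omega$-2.] at each other point $x$, $\ord_x(u^*f)+c\le Am$ for some $f\in S\cap R_{m,c}$;
\item[$\Omega$-3.] $u^*L_\vartheta\otimes(\omega_\sC^{\log})^{\otimes A}$ has positive degree on every component.
\end{itemize}
The moduli stack is denoted by $\LG^\Omega_{g,k}(X,d)$. In \cite{CGLLZ} it is assumed that $A>\max_{f\in S}\slope(f)$, in which case this is their definition. We allow any $A$.

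\begin{theo}[{\cite[Theorems 2.4 and 2.5]{CGLLZ}}]\label{thm:old}
Suppose $A>\max_{f\in S}\slope(f)$. Then $\LG^\Omega_{g,k}(X,d)$ is a separated Deligne--Mumford stack of finite type. It is proper if $V\git_\theta G$ is projective and $S$ is full.
\end{theo}

We now enlarge the moduli problem. A semi-invariant $f\in R_{m,c}$ is \emph{admissible} if
\[
a(f):=Am-c
\]
is a non-negative integer. Let $V_{\le A}$ be the locus where some admissible $f$ is nonzero. The locus where some $f$ with $a(f)=0$ is nonzero is the $\Gamma$-semistable locus for $\vartheta_A=\vartheta+A\varpi$. Thus
\[
\Vss(\vartheta_A)\subset V_{\le A}\subset\Vss(\theta).
\]
We call $A$ \emph{critical} if some point of $\Vss(\vartheta_A)$ has infinite stabilizer in $\Gamma$. There are finitely many critical values, namely the slopes at the fixed points of the $R$-charge (Lemma~\ref{lem:slopes}). For non-critical $A$, let $r_0$ be twice the largest order of the groups $\Stab_G(x)$, $x\in\Vss(\theta)$, and $\Stab_\Gamma(x)$, $x\in\Vss(\vartheta_A)$. We say that the $R$-charge is \emph{non-negative} if all elements of $R_{0,c}$ with $c<0$ vanish at every point of $\Vss(\theta)$.

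An \emph{orbicurve} is a proper connected reduced one-dimensional Deligne--Mumford stack $\sC$ that is generically a scheme. Families are proper, flat and finitely presented. Their dualizing sheaf is flat and commutes with base change, but need not be invertible. Smoothness and nodes are understood on \'etale charts. Let $\nu:\sC^\nu\to\sC$ be the normalization, $H_q$ the stabilizer of a point $q$, and $\delta_q$ the delta invariant of an \'etale chart at $q$. We set
\begin{equation}\label{eq:deg}
\deg\omega_\sC=\deg\omega_{\sC^\nu}+2\sum_q\delta_q/|H_q|.
\end{equation}

\begin{defi}\label{def:gen}
A \emph{generalized LG-quasimap} of type $(g,k,d)$ consists of
\begin{enumerate}
\item an orbicurve $\sC$ whose coarse space has arithmetic genus $g$, with all $|H_q|\le r_0$ and $\deg\omega_\sC\le 2g-2+k$;
\item a representable $u:\sC\to[V/\Gamma]$ with $\deg u^*L_\vartheta=d$ and $\deg u^*L_\varpi=2g-2+k$;
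\item a homomorphism $\kappa:\omega_\sC\to u^*L_\varpi$;
\item points $x_1,\dots,x_k$ (in a family, sections) of the coarse space of $(\kappa=0)$.
\end{enumerate}
Here $(\kappa=0)$ is the closed substack cut out by the image of $\omega_\sC\otimes u^*L_\varpi^{-1}\to\sO_\sC$.
\end{defi}

An LG-quasimap gives such an object: take for $\kappa$ the inclusion $\omega_\sC\subset\omega_\sC^{\log}\cong u^*L_\varpi$, so that $(\kappa=0)=\Sigma$.

Since $\nu_*\omega_{\sC^\nu}\subset\omega_\sC$, the map $\kappa$ induces a map of line bundles $\omega_{\sC^\nu}\to\nu^*u^*L_\varpi$. So it has an order $\ord_p\kappa\in\{0,1,\dots,\infty\}$ at each closed point $p\in\sC^\nu$, computed on an \'etale chart. For admissible $f$ put
\[
\ord^{\log}_p(f)=\ord_p(u^*f)+a(f)\,(\ord_p\kappa-1),\qquad\text{with }0\cdot\infty=0 .
\]

\begin{defi}
A generalized LG-quasimap is \emph{$A$-stable} if
\begin{itemize}
\item[(S1)] for every closed point $p\in\sC^\nu$, some admissible $f$ has $\ord_p^{\log}(f)\le0$;
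\item[(S2)] $u^*L_{\vartheta_A}$ has positive degree on every component.
\end{itemize}
We write $\bLG^A_{g,k}(X,d)$ for the stack of families with $A$-stable geometric fibers.
\end{defi}

On an LG-quasimap, $\ord_p\kappa$ is $1$ over special points and $0$ elsewhere. So the inequality in (S1) is the one in $\Omega$-1 or $\Omega$-2 respectively, and (S2) is $\Omega$-3. Our main result is the following.

\begin{theo}\label{thm:main}
Suppose that the $R$-charge is non-negative and $A$ is not critical. Then $\bLG^A_{g,k}(X,d)$ is a Deligne--Mumford stack, proper over $Y$. For every $S$ it contains $\LG^\Omega_{g,k}(X,d)$ as an open substack.
\end{theo}

The next theorem says when the new objects are needed.

\begin{theo}\label{thm:nodal}
In the situation of Theorem~\ref{thm:main}, let $S$ be full. Then $\LG^\Omega_{g,k}(X,d)$ is proper over $Y$ for all $(g,k,d)$ if and only if $\Vss(\vartheta_A)=\emptyset$.

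This holds if $X$ is proper over $Y$ and $A$ exceeds every critical value. If $X$ is connected and $V_{\le A}\ne\emptyset$, it holds only in that case.
\end{theo}

Theorem~\ref{thm:nodal} contains the properness in Theorem~\ref{thm:old}, and the properness of quasimap spaces over the affine quotient \cite{CKM,CCK}. Our last statement has no hypotheses.

\begin{theo}\label{thm:all}
For every package, every $S$ and every $A\in\mathbb Q$, the stack $\LG^\Omega_{g,k}(X,d)$ is a separated Deligne--Mumford stack of finite type. It is open in a stack $\bLG^{A'}_{g,k}(X',d)$ that is proper over $Y$. Here $X'\supset X$ is the target of an explicit package, and $A'=A$ unless $A$ is critical.
\end{theo}

\begin{rema}
Critical values must be excluded in Theorem~\ref{thm:main}. For $X=\mathbb P^1$ with trivial $R$-charge and $A=0$, any finite map to $\mathbb P^1$ with $\kappa=0$ satisfies (S1) and (S2), and scaling $u^*L_\varpi$ gives infinitely many automorphisms. We do not claim that $\LG^\Omega$ is dense in $\bLG^A$, and we do not construct a virtual class on $\bLG^A$.
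\end{rema}

\section{The stability condition on singular curves}\label{sec:stab}

\subsection{Slopes and conventions}
For $x\in\Vss(\theta)$ let $I(x)$ be the set of slopes of the semi-invariants that do not vanish at $x$. Taking products shows that $I(x)$ is an interval in $\mathbb Q$. We have $x\in\Vss(\vartheta_A)$ if and only if $A\in I(x)$. Let $\bar x$ be the image of $x$ in $V\git_\theta G$, on which $\Gamma/G=\CC^*$ acts.

\begin{lemm}\label{lem:slopes}
\begin{enumerate}
\item $\Stab_\Gamma(x)$ is infinite if and only if $\bar x$ is fixed, if and only if $I(x)$ is a point. In particular every critical value occurs as a slope in any full $S$.
\item If $f(x)\neq0$ and $\slope(f)$ is the minimum or maximum of $I(x)$, then the $\CC^*$-orbit of $\bar x$ has a limit in the chart $(f\ne0)$, and $\slope(f)$ is critical.
\item If the $R$-charge is non-negative, $I(x)$ has a minimum.
\end{enumerate}
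\end{lemm}
\begin{proof}
The quotient $\Vss(\theta)\to V\git_\theta G$ is geometric with finite stabilizers. So $\bar x$ is fixed exactly when $\Gamma x=Gx$, that is, when $\Stab_\Gamma(x)$ is infinite. The ring of the chart $(f\neq0)$ is spanned by fractions $f'/f^j$, whose $\CC^*$-weight has the sign of $\slope(f')-\slope(f)$. This gives (1) and (2). In (3), the minimum is attained on a finite set of homogeneous generators of $R$ over $R_0$.
\end{proof}

In the proofs of Theorems~\ref{thm:main} and~\ref{thm:nodal} we use the following conventions.

\emph{We take $A=0$.} This is achieved by replacing $\vartheta$ with $e\vartheta_A$, where $e>0$ and $eA$ are integers, and replacing the elements of $S$ with their $e$-th powers. The admissible elements then lie in the $R_{m,-a}$ with $a\ge0$. We write $\sM=u^*L_\vartheta$ and $\sN=u^*L_\varpi$.

\emph{Over a field or a discrete valuation ring, we take $V$ reduced with $\Vss(\theta)$ dense.} Indeed, a stable object over such a base factors through the reduced closure of $\Vss(\theta)$, and passing to this closure replaces $R$ by a quotient. Non-negativity then means that $R_{0,c}=0$ for $c<0$.

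\emph{We write $O=\CC[[t]]$ and $K=\CC((t))$.} For stacks of finite type over $\CC$ it suffices to check valuative criteria over $O$. A flat family of reduced curves over $O$ has depth two at the closed points of its special fiber. Hence maps to affine schemes, and homomorphisms from coherent sheaves to vector bundles, extend uniquely across finitely many such points. We call this \emph{Hartogs extension}. Conversely, depth two at these points makes a generically reduced special fiber reduced.

\subsection{The local structure}
For a reduced curve $C$, a line bundle $L$ and a homomorphism $F:\omega_C^{\otimes a}\to L$, we define $\ord_pF$ for $p\in C^\nu$ as we did for $\kappa$.

\begin{lemm}\label{lem:sing}
If $p$ lies over a singular point $q$, then $\ord_pF\ge a$. If equality holds, then $F$ is an isomorphism at $q$, and either $a=0$ or $q$ is a node.
\end{lemm}
\begin{proof}
The case $a=0$ is clear, so let $a>0$. After completion, $\omega_{C,q}$ consists of the meromorphic forms $\eta$ on the branches with $\sum\operatorname{Res}(h\eta)=0$ for all $h\in\widehat\sO_{C,q}$. Let $y$ be a coordinate at $p$. If $q$ is unibranch, then $dy/y^2\in\omega_{C,q}$, so $\ord_pF\ge2a$.

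Otherwise let $y'$ be a coordinate on a second branch. Then $\omega_{C,q}$ contains the form $\eta$ equal to $dy/y$ and $-dy'/y'$ on these two branches and to zero on the others. The regular section $F(\eta^{\otimes a})$ has order $\ord_pF-a$ at $p$, which proves the inequality.

If equality holds, this section generates $L$ at $q$. So there are only two branches, and $\eta'\mapsto F(\eta'\otimes\eta^{\otimes(a-1)})$ is a surjection $\omega_{C,q}\to L_q$. It is injective because $\omega_C$ is torsion free of rank one. Thus $\eta$ generates $\omega_{C,q}$, and $\delta_q=\dim(\omega_C/\nu_*\omega_{C^\nu})_q=1$. So $q$ is a node.
\end{proof}

Apply this to $F=u^*f\cdot\kappa^{a(f)}$ on an \'etale chart. We find that (S1) holds over a closed point $q\in\sC$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $u(q)\in[\Vss(\vartheta)/\Gamma]$;
\item[(b)] $q$ is a node, $\kappa$ is an isomorphism at $q$, and $u(q)\in[V_{\le0}/\Gamma]$;
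\item[(c)] $q$ is smooth, and $\ord_q(u^*f\cdot\kappa^{a(f)})\le a(f)$ for some admissible $f$.
\end{itemize}
In particular, singularities worse than nodes occur only over $\Vss(\vartheta)$.

\subsection{The stack is algebraic}

\begin{lemm}\label{lem:const}
In a family of orbicurves with $|H_q|\le r_0$ and a representable map to $[V/\Gamma]$, the number $\deg\omega_\sC$ is locally constant.
\end{lemm}
\begin{proof}
Let $E$ be a faithful representation of $\Gamma$ of dimension $n$. The traces on $E$ of the nontrivial elements of order at most $r_0$ form a finite set of algebraic integers different from $n$. Choose $P\in\mathbb Z[x]$ vanishing on this set with $P(n)\ne0$, and put $\mathscr V=P(u^*E)\in K^0(\sC)$. The character of $H_q$ on $\mathscr V|_q$ vanishes away from the identity. So a sheaf $\mathscr T$ supported at $q$, of length $l$ on an \'etale chart, has $\chi(\mathscr T\otimes\mathscr V)=P(n)\,l/|H_q|$. Comparing $\omega_\sC$ with $\sO_\sC$ by means of a rational differential gives
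\[
\chi(\omega_\sC\otimes\mathscr V)-\chi(\mathscr V)=P(n)\deg\omega_\sC .
\]
The left side is locally constant in flat families.
\end{proof}

\begin{lemm}\label{lem:alg}
The stack $\bLG^A_{g,k}(X,d)$ is algebraic, locally of finite type and quasi-separated.
\end{lemm}
\begin{proof}
Proper tame one-dimensional stacks that are generically schemes form an algebraic stack \cite[\S7]{BOW}. It is locally of finite type because its objects are finitely presented. The maps $u$ form a relatively algebraic stack, locally of finite type with affine diagonal \cite[Theorem 1.2]{HR}. The homomorphisms $\kappa$ form a relatively affine scheme of finite type \cite[Theorem D]{Hall}. The coarse space of $(\kappa=0)$ is proper over the base and commutes with base change, so adding the $x_i$ is a proper representable operation.

Reducedness, representability, the bound on stabilizers and (S2) are open conditions. The numerical conditions are open and closed, by Lemma~\ref{lem:const}. If one of (a), (b), (c) holds at a point of a family, then one of them holds at every nearby point, with the same $f$. For (c) this is the semicontinuity of vanishing orders. Near a point as in (b), the fibers are nodal and $u^*f\cdot\kappa^{a(f)}$ is an isomorphism. So (S1) is open.

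Finally, isomorphisms preserve the polarization that $\sM$ induces on the coarse curves, and the lifts of a map of coarse spaces to tame stacks are bounded \cite[Appendix C]{AOV}. So the Isom spaces are of finite type.
\end{proof}

\subsection{Comparison with $\Omega$-stability}

\begin{lemm}\label{lem:open}
The stack $\LG^\Omega_{g,k}(X,d)$ is open in $\bLG^A_{g,k}(X,d)$. If $S$ is full and the $R$-charge is non-negative, then every $A$-stable LG-quasimap is $\Omega$-stable.
\end{lemm}
\begin{proof}
The stabilizers of an LG-quasimap act trivially on $\omega^{\log}_\sC$, so they embed in groups $\Stab_G(x)$ with $x\in\Vss(\theta)$. Also $\deg\omega_\sC\le\deg\omega_\sC^{\log}$. So Definition~\ref{def:gen} is satisfied.

Conversely, consider the condition that $\sC$ is a balanced twisted nodal curve with marking divisor $\Sigma=(\kappa=0)$, enumerated by the $x_i$. It is open, as one sees by linearizing the stabilizer actions at the special points. Where it holds, $\kappa$ is the same as an isomorphism $\omega_\sC(\Sigma)\cong\sN$. On this locus, $\Omega$-1 and $\Omega$-2 say that (S1) holds with $f\in S$. This is open by the proof of Lemma~\ref{lem:alg}.

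For the second statement fix a point $x$ of the curve, and let $f\in R_{m,c}$. If $x$ is not special, put $v(f)=\ord_x(u^*f)+c$. If $x$ is special, put $v(f)=c$ when $u^*f(x)\ne0$ and $v(f)=\infty$ otherwise. The condition on $f$ at $x$ is $v(f)\le0$. The function $v$ is additive on products, satisfies the ultrametric inequality in each bidegree, and is non-negative on $R_0$.

Suppose $v>0$ on $S$. Since $S$ is full, $R$ is finite over $R_0[S]$. So any semi-invariant satisfies a bihomogeneous equation $f^n+\sum_{j\ge1} h_jf^{n-j}=0$ with $v(h_j)>0$. This forces $v(f)>0$, contrary to (S1).
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The Hodge bundle}
Let $\Gamma=\CC^*$ act on $V=\mathbb A^1$ with weight one, with $\varpi$ the identity and $\vartheta$ trivial. The only critical value is $0$, and $Y$ is a point. Take $A=1$, $g\ge2$ and $k=d=0$. For $S=\{1\}$ the stack $\LG^\Omega$ is the Hodge bundle over $\overline M_g$.

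A stable generalized LG-quasimap has an ample $\sN$ with a section $\eta$, and $\Vss(\vartheta_A)=\CC^*$. If $\kappa$ vanished on a component, then $\eta$ would have no zero there, contradicting ampleness. So $\kappa$ is injective. Comparing Euler characteristics on the coarse curve shows that $\sC$ is a scheme and $\kappa$ is an isomorphism. Hence $\bLG^A$ parametrizes connected reduced Gorenstein curves $C$ with $\omega_C$ ample, together with $\eta\in H^0(\omega_C)$, such that $C$ is smooth or nodal wherever $\eta$ vanishes.

For instance, let $C$ be smooth and let $\eta$ have simple zeros. To find the limit of $(C,t^{-2}\eta)$, blow up the zeros of $\eta$ in the special fiber of $C\times\Spec O$ and contract the proper transform of $C$. The limit consists of $2g-2$ rational curves through one point, at which $t^{-2}\eta$ generates the dualizing sheaf. This is a Gorenstein singularity with $\CC^*$-action, of the kind studied in \cite{CY}.

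\subsection{MSP fields below the slope bound}
The MSP package of the quintic has $V=\CC^8$ with coordinates $x_1,\dots,x_5,p,u,v$, and $\Gamma=(\CC^*)^3$. The weights of $x_i,p,u,v$ are $(1,0,0)$, $(-5,0,1)$, $(1,1,0)$, $(0,1,0)$, while $\varpi=(0,0,1)$ and $\vartheta=(1,2,0)$. The $R$-charge is non-negative, $Y$ is a point, and the critical values are $0$ and $1/5$. For $1/5<A<2/5$, Theorem~\ref{thm:main} compactifies the whole moduli of MSP fields.

It also applies for $0<A<1/5$, which is outside the range of Theorem~\ref{thm:old} for any full $S$. On the critical locus of $p\sum x_i^5$, the $\vartheta_A$-semistable locus is then the single free orbit $\{x=0,\ puv\neq0\}$. So we obtain a proper moduli stack in which the curves are nodal except where $p$, $u$ and $v$ are all nonzero.

\section{Proof of the main theorem: the projective space case}\label{sec:proj}

Fix integers $a_1,\dots,a_N\ge0$. A \emph{weighted linear system} $(C,L,F)$ over $T$ consists of a flat projective family $C\to T$ of reduced curves, a relatively ample line bundle $L$, and homomorphisms $F_i:\omega_{C/T}^{\otimes a_i}\to L$. It is \emph{stable} if, at every point $p$ of the normalization of every geometric fiber,
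\[
\ord_pF_i\le a_i\quad\text{for some }i .
\]
This is $\Omega$-stability for $\mathbb P^{N-1}$ with $R$-charges $-a_i$ and $A=0$. If some $a_i$ is zero, then $A$ equals the maximal slope. If all are zero, these are the one-dimensional branchvarieties of \cite{AK}.

\subsection{Uniqueness of limits}

\begin{prop}\label{prop:unique}
An isomorphism between the generic fibers of two stable weighted linear systems $(C_1,L_1,F)$ and $(C_2,L_2,F)$ over $O$ extends uniquely over $O$.
\end{prop}
\begin{proof}
Identify the generic fibers. By ampleness and symmetry, it suffices to show that $H^0(C_1,L_1^m)\subset H^0(C_2,L_2^m)$ for all $m\ge 0$. By Hartogs extension we may check regularity on $C_2$ at the generic points of the special fiber.

Let $\sO_v$ be the local ring at such a point. It is a discrete valuation ring with uniformizer $t$. Let $\eta_2$ generate $\omega_{C_2/O}$ there, and let $\delta$ be the dual derivation. Since $\delta$ preserves $\sO_v$ and kills $t$,
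\begin{equation}\label{eq:der}
v(\delta h)\ge v(h)\quad\text{for all }h\in\operatorname{Frac}\sO_v .
\end{equation}
Properness gives a map $\Spec\sO_v\to C_1$. If the closed point maps to a closed point, call it $q$. If it maps to the generic point of a component of the special fiber, let $q$ be a closed point of that component which is smooth in the fiber. Either way we have a map $\sO_{C_1,q}\to\sO_v$. It suffices to show that a generator $e$ of $L_1$ at $q$ lies in the stalk $L_{2,v}$.

Choose $i$ satisfying the stability inequality at a point over $q$, and write $F=F_i$, $a=a_i$. Note that $F(\eta_2^{\otimes a})\in L_{2,v}$.

Suppose $q$ is smooth in the fiber. Let $z$ be a relative \'etale coordinate, and write $F(dz^{\otimes a})=he$. On the special fiber $h$ vanishes at $q$ to some order $b\le a$. Hence $\partial_z^bh$ is a unit at $q$. Put $\lambda=\delta z\in\sO_v$, so that $dz=\lambda\eta_2$ and $\partial_z=\lambda^{-1}\delta$. By \eqref{eq:der},
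\[
0=v(\partial_z^bh)\ge v(h)-b\,v(\lambda)\ge v(h)-a\,v(\lambda).
\]
Therefore $e=\lambda^ah^{-1}F(\eta_2^{\otimes a})$ lies in $L_{2,v}$.

Suppose $q$ is singular. By Lemma~\ref{lem:sing}, $F$ is an isomorphism at $q$. If $a=0$ we take $e=F$ and are done. Otherwise $q$ is a node. Pass to an \'etale neighborhood with equation $xy=\tau\in O$, and to the corresponding unramified extension of $\sO_v$. One of $x,y$ has nonzero image in $\sO_v$, say $x$. The generator $\eta=dx/x$ of $\omega_{C_1/O}$ equals $(\delta x/x)\eta_2$, and $\delta x/x\in\sO_v$ by \eqref{eq:der}. So the generator $e=F(\eta^{\otimes a})$ lies in $L_{2,v}$.
\end{proof}

\subsection{Existence of limits}

\begin{prop}\label{prop:exist}
After a finite base change, every stable weighted linear system $(C_K,L_K,F)$ over $K$ extends to a stable one over $O$.
\end{prop}
\begin{proof}
We may assume that the components of $C_K^\nu$ are geometrically connected, and that the set $\Sigma\subset C_K^\nu$ of points over singular points consists of $K$-points.

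\emph{Step 1: a nodal limit of the normalization.} Regard $\Sigma$ as a set of markings. By Lemma~\ref{lem:sing}, $F_i$ defines a section $\varphi_i$ of $\nu^*L_K\otimes(\omega^{\log})^{\otimes(-a_i)}$. By stability the $\varphi_i$ have no common zero on $\Sigma$. Consider $\mathbb P^{N-1}$ with $R$-charges $-a_i$, with $S$ the set of coordinates, and with stability parameter $1/3$. Each component of $C^\nu_K$ is an $\Omega$-stable LG-quasimap to it. Indeed $\Omega$-2 is our stability inequality, since orders are integers, and $\Omega$-3 holds because $\deg \nu^*L_K\ge1$ and $\deg\omega^{\log}\ge-2$ on each component. By Theorem~\ref{thm:old}, after a base change there is an $\Omega$-stable extension $(C',\Sigma,L',\varphi)$ over $O$. Its special fiber satisfies our stability inequality at every point of its normalization.

\emph{Step 2: contraction.} Let $E$ be a component of the special fiber. If $\deg\omega^{\log}|_E\le0$, then $\deg L'|_E>0$ by $\Omega$-3. If $\deg\omega^{\log}|_E>0$, choose $i$ with $\varphi_i|_E\ne0$. Then $\deg L'|_E\ge0$, with equality only if $a_i=0$ and $\varphi_i$ has no zero on $E$.

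A section of a degree zero line bundle on $E$ vanishes everywhere or nowhere. So on each connected component of the union of the degree zero curves, a single $F_i$ with $a_i=0$ is nowhere zero. Since $O$ is henselian, these curves can be contracted by a morphism $C'\to\tilde C$ to a normal proper $O$-curve \cite[\S6.7, Proposition 4]{BLR}. The sections just found trivialize $L'$ near the contracted fibers. So $L'$ descends to a line bundle $\tilde L$, which is ample. The special fiber of $\tilde C$ is reduced, and the $F_i$ extend to $\tilde C$ by Hartogs extension. At the image of a contracted curve, some $F_i$ with $a_i=0$ generates $\tilde L$. Thus $(\tilde C,\tilde L,F)$ is stable.

\emph{Step 3: regluing the curve.} Let $Q_K\subset C_K$ be the conductor subscheme, and let $\tilde Q\subset\tilde C$ be the closure of its preimage. Put
\[
Q=\Spec\big(\sO(Q_K)\cap\sO(\tilde Q)\big),
\]
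a finite flat $O$-scheme with generic fiber $Q_K$. Let $C=\tilde C\sqcup_{\tilde Q}Q$ be the pushout \cite{Fer}. It is proper and flat over $O$ with generic fiber $C_K$, and $\tilde C\to C$ is finite. The quotient $\sO_{\tilde C}/\sO_C=\sO_{\tilde Q}/\sO_Q$ has no $t$-torsion. So on special fibers $\sO_{C_0}$ injects into $\sO_{\tilde C_0}$. Hence $C_0$ is reduced and has the same normalization as $\tilde C_0$.

\emph{Step 4: regluing the line bundle.} It suffices to find, over each connected component of $Q$, a generator of $L_K|_{Q_K}$ that also generates $\tilde L|_{\tilde Q}$.

Let $p\in\Sigma$ lie over the singular point $x$, and let $\bar p\subset\tilde C$ be its closure. Since $\varphi$ does not vanish along the markings of $C'$, the lattice $\tilde L|_{\bar p}\subset L_K|_x$ is spanned by the $\varphi_i(p)$, where $\omega^{\log}|_p$ is trivialized by the residue. We claim that this lattice depends only on $x$. If $a_i=0$, then $\varphi_i(p)=F_i(x)$. If $a_i>0$, then $\varphi_i(p)=0$ by Lemma~\ref{lem:sing} unless $x$ is a node, and at a node the values on the two branches agree up to sign. This proves the claim.

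Call two points of $\Sigma$ related if they lie over the same $x$ or have the same specialization in $\tilde C$. The connected components of $Q$ correspond to the classes of the equivalence relation that this generates. Fix a class. If some $F_i$ with $a_i=0$ generates $\tilde L$ along one $\bar p$ in the class, then by the claim it does so along all of them, and it is the required generator.

Otherwise none of these $\bar p$ meets the image of a contracted curve. So they are disjoint, and the class lies over a single $x$. Moreover $\varphi_i(p)\ne0$ for some $a_i>0$, so $x$ is a node. This part of $Q_K$ is then the reduced point $x$, and this part of $\tilde Q$ is two disjoint sections. A generator of their common lattice is the required generator.

So $\tilde L$ descends to an ample line bundle $L$ on $C$ extending $L_K$. The $F_i$ extend by Hartogs extension. Stability is read on $C_0^\nu=\tilde C_0^\nu$, so it holds.
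\end{proof}

\section{The general case}\label{sec:gen}

Until Section~\ref{sec:all} we assume that the $R$-charge is non-negative and that $A=0$ is not critical. Adding the $x_i$ is a proper representable operation, so we omit them in the proof of Theorem~\ref{thm:main}.

\subsection{Boundedness}
We use the main theorem of \cite{Bdd}. It says that on a bounded family of twisted curves, the $\Gamma$-bundles underlying maps $u$ to $[V/\Gamma]$ are bounded, provided that the generic points map to $V^{\mathrm s}(\theta)$ and the degrees of $u^*L_\vartheta$ and $u^*L_\varpi$ on the components are fixed. It is stated for integral degrees; rational degrees follow by passing to powers of the characters.

\begin{prop}\label{prop:bdd}
The stack $\bLG^A_{g,k}(X,d)$ is of finite type.
\end{prop}
\begin{proof}
We show that its $\CC$-points occur in a family of finite type. On each component $\deg\sM\ge1/r_0!$, so the number of components and the degrees of $\sM$ on them are bounded. By \eqref{eq:deg}, the bound on $\deg\omega_\sC$ then bounds the genera of the components of $\sC^\nu$, their numbers of stacky points, and $\sum\delta_q$. So $\sC^\nu$ is bounded.

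On a component where $\kappa\ne0$ we have $\deg\sN\ge-2$. By (S1), a component where $\kappa=0$ maps to the Deligne--Mumford stack $[\Vss(\vartheta)/\Gamma]$. Powers of $L_\vartheta$ and $L_\varpi$ descend to its coarse space, and the first is ample. So on such a component $\deg\sN\ge-c_0\deg\sM$, for a constant $c_0$ depending only on the package. Since the total degree of $\sN$ is fixed, its degrees on the components take finitely many values. By (S1) the generic points map to $V^{\mathrm s}(\theta)$. So \cite{Bdd} bounds the $\Gamma$-bundles on $\sC^\nu$, and hence the pairs $(\sC^\nu,u\circ\nu)$.

Let $Q\subset\sC$ and $\tilde Q\subset\sC^\nu$ be defined by the conductor. On an \'etale chart at $q$ they have length at most $2\delta_q$. So each is a disjoint union of boundedly many stacks $[\Spec\Lambda/H]$, with $|H|\le r_0$ and $\Lambda$ a finite algebra of bounded dimension. A map from such a stack to $[V/\Gamma]$ is given by a cocycle $H\to\Gamma(\Lambda)$ and a compatible point of $V(\Lambda)$, and maps to $Q$ are described in the same way. Hence the following data are parametrized by a scheme of finite type:
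\begin{itemize}
\item the pair $(\sC^\nu,u\circ\nu)$ and the divisor $\tilde Q$;
\item the stack $Q$ and the representable maps $\tilde Q\to Q\to[V/\Gamma]$;
\item an isomorphism between the two resulting maps $\tilde Q\to[V/\Gamma]$.
\end{itemize}

The pair $(\sC,u)$ is the pushout of these data, and this pushout can be formed in families. Indeed, the total spaces of the $\Gamma$-bundles are affine over the coarse spaces. So one takes the pushout of the coarse spaces \cite{Fer}, the spectrum of the fiber product of the three sheaves of algebras over it, and the quotient by $\Gamma$. This commutes with base change since $\tilde Q$ is flat. Thus $(\sC,u)$ is bounded, and the choice of $\kappa$ is of finite type.
\end{proof}

\subsection{Comparison with weighted linear systems}
Let $\tilde V=V\times\mathbb A^1$, where the last coordinate $w$ has weight $\varpi$. Its ring of $\Gamma$-semi-invariants for $\vartheta$ is
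\[
B=\bigoplus_{m\ge0}B_m,\qquad B_m=\bigoplus_{a\ge0}R_{m,-a}\,w^a .
\]
By non-negativity, $B_0=R_{0,0}$. The semistable locus is
\[
\tilde V^{\mathrm{ss}}=(\Vss(\vartheta)\times\mathbb A^1)\cup(V_{\le0}\times\CC^*),
\]
and it has finite stabilizers because $0$ is not critical. So $\sZ=[\tilde V^{\mathrm{ss}}/\Gamma]$ is a Deligne--Mumford stack, proper over $Y$. Wherever $\omega_\sC$ is trivialized, $(u,\kappa)$ is the same as a map to $[\tilde V/\Gamma]$. By (S1) it sends the generic points to $\sZ$.

Choose a multiple $\ell$ of $r_0!$ such that $B_\ell$ generates $\bigoplus_m B_{\ell m}$ over $B_0$. Choose generators $f_iw^{a_i}$, $1\le i\le N$, of the $B_0$-module $B_\ell$.

Consider $(\sC,u,\kappa)$ over a field or over $O$, with coarse space $\rho:\sC\to C$, and suppose that $\sM^\ell=\rho^*L$. This is automatic if all $|H_q|\le r_0$. Sections of $\omega_C$ pull back to sections of $\omega_\sC$. Over a field this follows from the residue description of the dualizing sheaf. So $u^*f_i\cdot\kappa^{a_i}$ induces
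\[
F_i:\omega_C^{\otimes a_i}\longrightarrow L ,
\]
where over $O$ we use Hartogs extension. Let $p\in\sC^\nu$ be a point of a geometric fiber, with stabilizer of order $r$ and image $p'\in C^\nu$. Local coordinates satisfy $z=y^r$ and $dz/z=r\,dy/y$. Therefore
\begin{equation}\label{eq:ord}
r\,(\ord_{p'}F_i-a_i)=\ord_p^{\log}(f_i).
\end{equation}

\begin{lemm}\label{lem:compare}
Conditions {\rm(S1)} and {\rm(S2)} hold if and only if $(C,L,F)$ is a stable weighted linear system.
\end{lemm}
\begin{proof}
Condition (S2) is the ampleness of $L$. By \eqref{eq:ord}, it remains to see that (S1) can be tested on the $f_i$. If $f$ is admissible, then $f^\ell$ is a $B_0$-linear combination of monomials in the $f_i$ of the same bidegree. So if all $\ord_p^{\log}(f_i)$ are positive, so is $\ord_p^{\log}(f)$.
\end{proof}

\subsection{Separatedness}

\begin{prop}\label{prop:sep}
The stack $\bLG^A_{g,k}(X,d)$ is separated and Deligne--Mumford.
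\end{prop}
\begin{proof}
Take two stable objects over $O$ with an isomorphism of their generic fibers. By Lemma~\ref{lem:compare} and Proposition~\ref{prop:unique}, their coarse curves are identified; call this curve $C$. At a generic point $\zeta$ of $C_0$ both orbicurves equal $C$. After trivializing $\omega_{C/O}$ at $\zeta$, we have two generically isomorphic maps $\Spec\sO_{C,\zeta}\to\sZ$. Since $\sZ$ is separated, the isomorphism extends over $\zeta$. So it is defined over the complement $j:C^\circ\hookrightarrow C$ of finitely many closed points of $C_0$.

The total spaces $P_1,P_2$ of the two $\Gamma$-bundles are affine over $C$ and smooth over the orbicurves. By Hartogs extension, $P_i=\Spec_C j_*(\sO_{P_i}|_{C^\circ})$. So the isomorphism extends uniquely to an equivariant isomorphism $P_1\cong P_2$, and hence to $\sC_i=[P_i/\Gamma]$. It respects $u$ and $\kappa$ by density. This proves separatedness.

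The automorphism group of a $\CC$-point is therefore proper. It maps to the linear algebraic group $\Aut(C,L)$. An element of the kernel is determined by its values at the generic points of $C$, which lie in finite stabilizers of $\sZ$. So the automorphism group is finite, and in characteristic zero the stack is Deligne--Mumford.
\end{proof}

\subsection{Properness}
Let $(\sC_K,u,\kappa)$ be a stable object over $K$ whose image in $Y$ extends over $O$. We construct a stable extension after finite base changes. By Lemma~\ref{lem:compare} and Proposition~\ref{prop:exist}, its weighted linear system has a stable extension $(C,L,F)$. We may assume that the stacky points of $\sC_K$ lie over $K$-points.

\emph{Step 1: generic points of the special fiber.} Let $\zeta$ be such a point, and trivialize $\omega_{C/O}$ there. We get a map from the fraction field of $\sO_{C,\zeta}$ to $\sZ$. A map from the fraction field of a discrete valuation ring to a proper tame stack extends after extracting a root of the uniformizer \cite[Theorem 3.1]{BV}. Here $\sZ$ is proper over $Y$ and the uniformizer is $t$. So the map extends over $\zeta$ after a base change.

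Spreading out, we extend $(\sC_K,u,\kappa)$ to a stack $\sC^\circ$ over the complement $C^\circ\subset C$ of finitely many closed points of $C_0$, with $\sC^\circ=C^\circ$ near the special fiber. The isomorphism $\sM^\ell\cong\rho^*L$ extends to $\sC^\circ$, because at each $\zeta$ both sides are generated by the $F_i$.

\emph{Step 2: a dichotomy at the remaining points.} Let $q\in C\setminus C^\circ$, let $W$ be a small affine neighborhood of $q$, and put $W^\circ=W\setminus\{q\}$. Choose $i$ satisfying the stability inequality at a point of $C_0^\nu$ over $q$, and write $f=f_i$, $F=F_i$, $a=a_i$. We claim that, after shrinking $W$, one of the following holds:
\begin{itemize}
\item[(I)] $u^*f$ has no zero on $\sC^\circ|_{W^\circ}$;
\item[(II)] $W$ is smooth over $O$, and $\sC_K|_{W}$ is smooth with at most one stacky point.
\end{itemize}
If $a=0$ or $q$ is singular in $C_0$, then $F$ is an isomorphism at $q$ by Lemma~\ref{lem:sing}, and (I) holds.

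Otherwise $C$ is smooth over $O$ at $q$. Summing over the geometric points $x$ of $C_K$ that specialize to $q$, we get $\sum_x\ord_xF=\ord_q(F|_{C_0})\le a$. For $p\in\sC_K^\nu$ over $x$, formula \eqref{eq:ord} reads
\[
\ord_xF=a\Big(1-\frac1r+\frac{\ord_p\kappa}{r}\Big)+\frac{\ord_p(u^*f)}{r}.
\]
The first term is non-negative. It is at least $a/2$ at a smooth stacky point. At a singular point of $\sC_K$ it is at least $a$, since $\ord_p\kappa\ge1$ there. If $u^*f$ vanishes at none of these $x$, then (I) holds. If it vanishes at one, the first terms add up to less than $a$, and (II) holds.

\emph{Step 3: extension in case (I).} Trivialize $L$ on $W$. This lifts $u$ to a representable map
\[
\sC^\circ|_{W^\circ}\longrightarrow\mathscr U=[(V_f\times\CC^*)/\Gamma],
\]
where $V_f=(f\ne0)$ and $\Gamma$ acts on $\CC^*$ through $\ell\vartheta$. The stabilizers of $\mathscr U$ are finite. For $a=0$ this holds because $V_f\subset\Vss(\vartheta)$. For $a>0$, a stabilizer is killed by $\ell\vartheta$ and by $\ell\vartheta-a\varpi$, so its intersection with $G$ has finite index in it. Thus $\mathscr U$ is a separated Deligne--Mumford stack with an affine coarse space $U$.

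The induced map $W^\circ\to U$ extends to $W$ by Hartogs extension. Put $\mathscr U_W=\mathscr U\times_UW$, and let $j$ be the inclusion of its part over $W^\circ$. The map $\sC^\circ|_{W^\circ}\to\mathscr U_W|_{W^\circ}$ is representable, proper and quasi-finite. So it is the spectrum of a coherent algebra $\mathscr A$. The algebra $j_*\mathscr A$ is coherent, since it is contained in the integral closure of $\sO_{\mathscr U_W}$ in the total fraction ring of $\mathscr A$.

Define $\sC|_W=\Spec j_*\mathscr A$. It is finite over $\mathscr U_W$, so it is proper over $W$ and $u$ extends to a representable map on it. It is flat over $O$ and has depth two over $q$, so its special fiber is reduced. Its coarse space is $W$, by Hartogs extension on $W$.

\emph{Step 4: extension in case (II).} Here $\sC_K|_W$ is the $r$-th root stack along a point $x$, possibly with $r=1$. Let $\sC|_W$ be the $r$-th root stack of $W$ along the closure of $x$. It is smooth over $O$, hence regular of dimension two.

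Choose an embedding $\Gamma\subset GL_n$. The associated vector bundle extends across $q$, since reflexive sheaves on a regular surface are locally free. The reduction to $\Gamma$ and the section of the $V$-bundle extend, since $GL_n/\Gamma$ and $V$ are affine. The characters of $\mu_r$ on the vector bundle are constant along the closure of $x$. So the extension of $u$ is representable.

\emph{Step 5: the limit is stable.} The local extensions glue to a family of orbicurves $\sC$ with coarse space $C$ and a representable map $u$. By Hartogs extension, $\kappa$ and the isomorphism $\sM^\ell\cong\rho^*L$ extend. So the associated weighted linear system is $(C,L,F)$, and Lemma~\ref{lem:compare} gives (S1) and (S2).

We check that $|H_q|\le r_0$ on the special fiber, using the list after Lemma~\ref{lem:sing}. In case (a) this follows from representability. In case (b), $H_q$ acts on $\omega_\sC|_q\cong\sN|_q$ by $\pm1$, so a subgroup of index at most two embeds in the $G$-stabilizer of a point of $\Vss(\theta)$. In case (c), the fixed locus of $H_q$ on a chart is smooth over $O$, so $H_q$ is also a stabilizer in the generic fiber. Finally, the numerical conditions hold by Lemma~\ref{lem:const}.

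Together with Lemmas~\ref{lem:alg} and~\ref{lem:open} and Propositions~\ref{prop:bdd} and~\ref{prop:sep}, this proves Theorem~\ref{thm:main}.\qed

\subsection{When nodal curves suffice}
We prove Theorem~\ref{thm:nodal}.

\emph{Suppose $\Vss(\vartheta)=\emptyset$.} We show that $\LG^\Omega$ is closed in $\bLG^A$. Take a stable object over $O$ whose generic fiber lies in $\LG^\Omega$. Case (a) cannot occur. So the special fiber is nodal, $\kappa$ is an isomorphism at its nodes, and $\kappa$ has at most simple zeros on it. Hence $(\kappa=0)$ is \'etale over $O$, and the $x_i$ remain distinct and exhaust it. A smooth stacky point of the special fiber deforms to the generic fiber, so it is a marking.

At a node $q$, choose a chart $xy=\tau$ on which $H_q$ acts linearly. If $\tau=0$, the node persists with the same action, so it is balanced. If $\tau\ne0$, then $H_q$ preserves $xy$. An element exchanging the branches would have fixed points on the generic fiber at which $\kappa\neq0$, which is impossible. So the node is again balanced. Thus the special fiber is an LG-quasimap, and it is $\Omega$-stable by Lemma~\ref{lem:open}.

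\emph{Suppose $x\in\Vss(\vartheta)$.} We construct a family in $\LG^\Omega$ with no limit there. By Lemma~\ref{lem:slopes}, $0$ is an interior point of $I(x)$, and $I(x)$ has a minimum $\mu<0$, attained by some $f$. By the same lemma, $\Gamma x$ is not closed in the affine scheme $V_f$. The Hilbert--Mumford criterion gives $\lambda:\CC^*\to\Gamma$ such that $\lim_{s\to0}\lambda(s)x$ exists in $V_f\setminus\Gamma x$.

Put $n=\langle\varpi,\lambda\rangle$. Since $f$ is nonzero at the limit, $\langle\vartheta,\lambda\rangle=-\mu n$. So a semi-invariant $f'$ of weight $m$ satisfies
\begin{equation}\label{eq:scale}
f'(\lambda(s)x)=s^{mn(\slope(f')-\mu)}f'(x).
\end{equation}
This gives $n\ge0$. In fact $n>0$, since otherwise $\lambda$ lies in $G$, whose orbits are closed in $\Vss(\theta)$.

Choose a smooth curve $C$ of genus $g\ge2$ with a line bundle $\mathscr L$, an isomorphism $\mathscr L^n\cong\omega_C$ and a nonzero section $\psi$ of $\mathscr L$. For example, take $C$ hyperelliptic with $n\mid 2g-2$, and use a multiple of a Weierstrass point. The map $s\mapsto\lambda(s)x$ induces $[\mathbb A^1/\CC^*]\to[V_f/\Gamma]$. Composing it with $(\mathscr L,t^{-1}\psi)$ gives an LG-quasimap over $K$ with constant image in $Y$. The section $u^*f$ has no zeros, and $\deg\sM=-\mu(2g-2)>0$. So this LG-quasimap is $\Omega$-stable by Lemma~\ref{lem:open}.

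Suppose it had a limit in $\LG^\Omega$ after a base change. The nodal model would contract onto $C\times\Spec O$, and so would contain the generic point $\zeta$ of $C\times\{0\}$. By $\Omega$-2, some $f_1$ of slope at most $0$ is nonzero at $\zeta$. Choose $f_2$ of positive slope with $f_2(x)\neq0$, and take powers so that the two weights agree. Then $u^*f_2/u^*f_1$ is a rational pluricanonical form that is regular at $\zeta$. By \eqref{eq:scale} it is a nonzero constant times a positive power of $t^{-1}\psi$, which has a pole at $\zeta$. This is a contradiction.

\emph{The last two assertions.} Under our conventions $X\to\Spec R_0$ is proper and surjective, and $R_0$ is reduced. So $X$ is proper over $Y$ if and only if $R_0=R_{0,0}$. (In particular a projective target has non-negative $R$-charge.) If $R_0=R_{0,0}$, then every $I(x)$ has a maximum, which is critical. If not, some $I(x)$ is unbounded above.

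Hence $X$ is proper over $Y$ and $A$ exceeds every critical value if and only if every $I(x)$ lies in $(-\infty,A)$. This implies $\Vss(\vartheta_A)=\emptyset$. Conversely, $X$ is covered by the open set where $I(x)$ meets $(-\infty,A]$ and the open set where $I(x)$ meets $[A,\infty)$. If $\Vss(\vartheta_A)=\emptyset$, they are disjoint. If $X$ is connected and the first is nonempty, the second is then empty.\qed

\subsection{Arbitrary packages}\label{sec:all}
We prove Theorem~\ref{thm:all}, dropping the conventions of Section~\ref{sec:stab}.

The degrees in $\Omega$-3 have bounded denominators, and $\omega^{\log}_\sC$ has degree at least $-2$ on each component. So for small rational $\epsilon>0$, every $(S,A,\vartheta)$-stable LG-quasimap is $(S,A+\epsilon,\vartheta)$-stable. Both conditions are open. We may therefore assume that $A$ is not critical.

Choose a full $S'\supset S$, and an integer $b$ smaller than $A$ and than all slopes in $S'$. By Lemma~\ref{lem:slopes}, $b$ is not critical. Put
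\[
V'=V\times\mathbb A^1,\qquad\Gamma'=\Gamma\times\CC^*,\qquad\varpi'=\mathrm{pr}_2,\qquad\vartheta'=\vartheta+b(\varpi-\varpi'),
\]
where the new coordinate $z$ has weight $\varpi'-\varpi$. Comparing weights gives
\[
R'_{m,c}=R_{m,c}\,z^{c-bm}\ \text{ for }c\ge bm,\qquad R'_{m,c}=0\ \text{ for }c<bm .
\]
So the semistable locus for $\ker\varpi'=\Gamma$ is the union of $\Vss(\theta)\times\CC^*$ and $\Vss(\vartheta_b)\times\{0\}$. Its stabilizers are finite, so we have a package; call its target $X'$. Its $R$-charge is non-negative, and $R'_{0,0}=R_{0,0}$. Its critical values are those of $X$ and possibly $b$, so $A$ is not one of them.

The open substack $(z\ne0)$ of $[V'/\Gamma']$ is $[V/\Gamma]$. On it, $z$ identifies $L_{\varpi'}$ with $L_\varpi$ and $L_{\vartheta'}$ with $L_\vartheta$. Regard $S$ as a subset of $R'$, with the same bidegrees. Then $\LG^\Omega_{g,k}(X,d)$ is the open substack of $\LG^\Omega_{g,k}(X',d)$ on which $u^*z$ has no zeros. Theorem~\ref{thm:main} for $X'$ completes the proof.\qed

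\end{document}
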